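# Spin lifting for quaternion division algebras: a formula in terms of root numbers

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $F$ be a non-archimedean local field of any characteristic, and $q$ the cardinality of its residue field. Let $D$ be the quaternion division algebra over $F$, $N$ its reduced norm, and $G=D^\times/F^\times$. Every smooth irreducible complex representation $\pi$ of the profinite group $G$ is orthogonal. It therefore has Stiefel–Whitney classes $w_i(\pi)\in H^i(G)$, where $H^*$ denotes continuous cohomology with coefficients in $\mathbb F_2$. The Langlands parameter of $\pi$ is symplectic, and we write $\epsilon(\pi)=\pm1$ for its root number.

Deligne [D] expressed the root numbers of orthogonal Galois representations by second Stiefel–Whitney classes. Seeking a counterpart of this theorem, Prasad and Ramakrishnan [PR] asked when $\pi\oplus\det\pi$ lifts to the spin group, and how the answer depends on root numbers. They solved the problem for odd $q$. For even $q$ it has, to my knowledge, remained open. The two cases are quite different: for odd $q$ the mod $2$ cohomology of $G$ is that of a dihedral quotient, whereas for even $q$ the group $G$ has an open pro-$2$ subgroup. This article solves the problem for every $F$, by a single formula.

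Some notation is needed to state it. Let $X$ be the group of continuous characters $F^\times\to\{\pm1\}$. For $\eta\in X$, write $\pi\otimes\eta$ for the twist of $\pi$ by $\eta\circ N$, and $[\eta]\in H^1(G)$ for the class of $\eta\circ N$. Put

$$n_\eta=\frac{\eta(-1)-\epsilon(\pi\otimes\eta)}{2},\qquad S_\pi=\{\eta\in X;\ n_\eta\neq0\},\qquad k=\frac14\Big(\dim\pi-\sum_{\eta\in X}n_\eta\Big).$$

We shall see that $S_\pi$ is finite and that $k$ is an integer. If $\operatorname{char}F\neq2$, let $\sigma\in H^2(G)$ be the class of the double cover obtained by pulling back $SL_2(\overline F)\to PGL_2(\overline F)$. If $\operatorname{char}F=2$, put $\sigma=0$. Our main result is the following (Theorem 4.1.1).

**Theorem 1.** *Modulo classes of degree at least $3$,*

$$1+w_1(\pi)+w_2(\pi)=(1+\sigma)^{k}\prod_{\eta\in X}(1+[\eta])^{n_\eta}.$$

*The representation $\pi\oplus\det\pi$ lifts to the spin group if and only if, for every non-square $a\in F^\times$,*

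$$\dim\pi-\sum_{\eta\in S_\pi}\eta(a)\equiv 0\ \text{ or }\ 6\pmod 8.$$

Among dyadic fields, $\mathbb Q_2$ turns out to be exceptional (Proposition 5.1.1).

**Theorem 2.** *Suppose that $q$ is even and $\dim\pi>2q^{10}$. Then $\det\pi=1$, and $\pi$ lifts to the spin group if and only if $F\neq\mathbb Q_2$.*

The bound $2q^{10}$ is not claimed to be optimal. We also compute $H^2(G)$ for even $q$, and the local root numbers of $\pi\circ\rho$ for Galois representations $\rho$ with values in $D^\times$. We do not determine the Stiefel–Whitney classes of higher degree.

The proof of Theorem 1 has two parts, and neither uses the classification of the representations of $G$. The first, which is the main new point, is that a double cover of $G$ splits as soon as it splits over each subgroup of order $2$. This reduces the problem to the values of the character of $\pi$ at involutions. Criteria of that kind are known for symmetric and dihedral groups ([GS], [BJM]). Our argument uses products of half-turns, a classical tool in the geometry of $SO(3)$ ([Ba]). It does not rely on the results of [PRa] on central extensions of $SL_1(D)$, which exclude $F=\mathbb Q_2$.

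The second part identifies these character values with the Fourier transform of $\eta\mapsto n_\eta$. We read a root number as the trace of an involution on a multiplicity space, and compute the trace by integrating a character over a coset. This technique is used for epsilon factors of pairs in [W2] and [B]. In characteristic zero, the formula we need also follows from the theorem of Tunnell and Saito ([T], [S]) and the known sign of toric periods ([W1], [P]), and we claim no novelty for it there. We give a proof valid in every characteristic. It obtains the sign from the Godement–Jacquet functional equation, an idea that appears in [ALMSY].

Section 1 fixes notation and collects facts about involutions. Section 2 treats double covers, and Section 3 establishes the character formula. Theorem 1 is proved in Section 4. Section 5 contains Theorem 2 and the application to Galois representations.

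## 1. The group and its involutions

### 1.1 General notation

Let $\mathfrak p$ be the maximal ideal of the ring of integers of $F$, $\varpi$ a uniformizer, and $|\cdot|$ the absolute value with $|\varpi|=q^{-1}$. Write $x\mapsto\bar x$ for the conjugation of $D$ and $\operatorname{tr}$ for the reduced trace. Put $\|x\|=|Nx|$; this is an ultrametric absolute value on $D$. Let $\mathfrak P=\{x;\ \|x\|<1\}$ and $U^n=1+\mathfrak P^n$ for $n\geq1$. An element of $D^\times$ and its image in $G$ are denoted by the same letter. The character of $\pi$ is denoted by $\Theta_\pi$. Unless stated otherwise, compact groups carry the Haar measure of mass $1$.

The group $V=F^\times/F^{\times2}$ is compact with dual $X$. It is finite if and only if $\operatorname{char}F\neq2$. Every quadratic extension of $F$ embeds in $D$.

To each $\omega\in X-\{1\}$ we attach a triple $(K,T,j)$. Here $K\subset D$ is a separable quadratic field with norm group $\ker\omega$, $T=K^\times/F^\times$, and $j\in D^\times$ satisfies $jz=\bar zj$ for $z\in K$. Then $D=K\oplus Kj$, the elements of $Kj$ have trace zero, and $\omega(j^2)=-1$. Consequently:

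(1) The map $z\mapsto(zj)^2=N(z)j^2$ from $T$ to $V$ is a translate of a continuous homomorphism, and its image is $\{a;\ \omega(a)=-1\}$.

If $\operatorname{char}F=2$, fix an inseparable quadratic field $E\subset D$. It is isomorphic to $F^{1/2}$, and $x\mapsto x^2=Nx$ identifies $E^\times/F^\times$ with $V$.

### 1.2 Involutions

Let $I$ be the image in $G$ of the set of non-zero elements of trace zero. The identity $x^2=\operatorname{tr}(x)x-Nx$ shows that $I\cup\{1\}$ is the set of elements of $G$ with square $1$. We have $1\in I$ exactly when $\operatorname{char}F=2$.

For $x\in I$, let $a(x)\in V$ be the class of the scalar $x^2=-Nx$. Then $a(x)=1$ only for $x=1$, and every $a\neq1$ is of the form $a(x)$.

**Lemma 1.2.1.**

1. *For all $g,h\in G$ there is $y\in I$ with $gy\in I$ and $hy\in I$. In particular $I$ generates $G$, and every element is conjugate to its inverse.*
2. *If $x,u\in I$ and $a(x)=a(u)$, there is $z\in I\cup\{1\}$ with $u=zxz^{-1}$.*
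3. *For $x\in I-\{1\}$, the centralizer of $x$ in $G$ is generated by the elements $y\in I$ such that $xy\in I$.*

*Proof:* 1. The three linear equations $\operatorname{tr}(y)=\operatorname{tr}(gy)=\operatorname{tr}(hy)=0$ have a non-zero solution in $D$. In $G$ we then have $g=(gy)y$ and $ygy=g^{-1}$.

2. Choose representatives with $x^2=u^2$ in $D$. If $x+u=0$, take $z=1$. Otherwise $z=x+u$ has trace zero and $zx=uz$.

3. The elements $y$ of the statement commute with $x$ in $G$. Conversely, suppose $gxg^{-1}=cx$ in $D$ with $c\in F^\times$. Taking norms gives $c=\pm1$. In characteristic $2$, both $g$ and $xg$ lie in $F(x)$, whose elements all have trace zero. In other characteristics, take $K=F(x)$ and $j$ as in 1.1. Then $g\in K\cup Kj$. Every non-zero $y\in Kj$ satisfies $y,xy\in I$, and every element of $K^\times$ is a product of two such $y$. ∎

### 1.3 Cohomology classes

The group $H^2(G)$ classifies double covers, that is, central extensions of profinite groups $1\to\{\pm1\}\to\tilde G\to G\to1$. We write $\tilde g$ for a lift of $g$.

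A smooth orthogonal representation factors through a finite quotient and has a real form. Its Stiefel–Whitney classes are inflated from that quotient. The Whitney formula extends the total class $w$ to virtual representations. The class $w_1$ is the determinant, and a representation of determinant $1$ lifts to the spin group if and only if $w_2=0$.

If $C$ has order $2$, then $H^*(C)=\mathbb F_2[t]$, and $t^2$ is the class of the cover $\mathbb Z/4$. A virtual representation containing the sign character $\nu$ times has total class $(1+t)^\nu$.

Suppose $\operatorname{char}F\neq2$, and let $R=\{z\in\overline F^\times;\ z^2\in F^\times\}$. The cover with class $\sigma$ is

$$\{(g,z)\in D^\times\times R;\ z^2=Ng\}/F^\times,$$

with $F^\times$ embedded diagonally. For $x\in I$ we have $(x,z)^2=(-Nx,Nx)$, which is the non-trivial element above $1$. Hence:

(1) If $\operatorname{char}F\neq2$, the restriction of $\sigma$ to every subgroup of order $2$ is $t^2$.

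## 2. Double covers

### 2.1 A splitting criterion

**Theorem 2.1.1.** *A class in $H^2(G)$ whose restriction to every subgroup of order $2$ vanishes is zero.*

*Proof:* Let $\tilde G$ be the corresponding cover. The hypothesis says that $g^2=1$ implies $\tilde g^2=1$. Put

$$\Sigma=\{\tilde g^2;\ \tilde g\in\tilde G\}.$$

This set is compact, stable under inversion and conjugation, and does not contain $-1$. We shall show that it is a group.

(1) If $x\in I$ and $g\in G$ commute, then $\tilde x$ and $\tilde g$ commute.

This is clear for $x=1$. Otherwise, by Lemma 1.2.1(3), we may assume $g,xg\in I$. Then $\tilde x$, $\tilde g$ and $\tilde x\tilde g$ all have square $1$, which gives (1).

(2) If $x\in I$ and $\tilde u$ is conjugate to $\tilde x$ in $\tilde G$, then $\tilde x\tilde u\in\Sigma$.

Write $\tilde u=\tilde g\tilde x\tilde g^{-1}$. By Lemma 1.2.1(2), $u=zxz^{-1}$ for some $z$ with $z^2=1$. The element $z^{-1}g$ commutes with $x$. By (1), $\tilde u=\tilde z\tilde x\tilde z^{-1}=\tilde z\tilde x\tilde z$. Thus $\tilde x\tilde u=(\tilde x\tilde z)^2$, proving (2).

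Now let $\tilde g,\tilde h\in\tilde G$, and choose $y$ as in Lemma 1.2.1(1). The elements $\tilde y$, $\tilde g\tilde y$ and $\tilde h\tilde y$ have square $1$, so conjugation by $\tilde y$ inverts both $\tilde g$ and $\tilde h$. Therefore

$$\tilde g^2\tilde h^2=(\tilde g^2\tilde y)(\tilde y\tilde h^2)=(\tilde g\tilde y\tilde g^{-1})(\tilde h^{-1}\tilde y\tilde h).$$

The last two factors are conjugate in $\tilde G$ and lie above elements of $I$. Their product belongs to $\Sigma$ by (2).

So $\Sigma$ is a closed normal subgroup. The profinite group $\tilde G/\Sigma$ has exponent $2$, hence is abelian, and $-1$ has non-trivial image in it. There is thus a continuous character $\tilde G\to\{\pm1\}$ which is non-trivial on $-1$. Its kernel maps isomorphically onto $G$. ∎

### 2.2 Calculation of $H^2(G)$

This paragraph is not used later. It shows that, for even $q$, the classes in Theorem 1 satisfy no hidden relation.

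**Proposition 2.2.1.** *Suppose $q$ is even. If $\operatorname{char}F=2$, cup product gives $H^2(G)=\operatorname{Sym}^2X$. If $\operatorname{char}F=0$, then*

$$H^2(G)=\mathbb F_2\,\sigma\oplus\operatorname{Sym}^2X.$$

*Proof:* In characteristic $2$, every involution is conjugate into $E^\times/F^\times\simeq V$. By Theorem 2.1.1, restriction to this subgroup is injective. Inflation along $N:G\to V$ is a section of it, and $H^2(V)=\operatorname{Sym}^2X$.

Suppose now that $\operatorname{char}F=0$, so $\dim_{\mathbb F_2}V=[F:\mathbb Q_2]+2\geq3$. For $c\in H^2(G)$, define $f_c:V-\{1\}\to\mathbb F_2$ by

$$c|_{\langle x\rangle}=f_c(a(x))\,t^2.$$

The map $c\mapsto f_c$ is linear, and it is injective by Theorem 2.1.1.

Call a coset of a subgroup of order $8$ in $V$ a *flat*. A function $V\to\mathbb F_2$ is polynomial of degree at most $2$ if and only if it sums to zero on every flat. Such a function is determined by its restriction to $V-\{1\}$. View the elements of $X$ as linear forms on $V$. Then $f_\sigma=1$ and $f_{[\eta][\eta']}(a)=\eta(-a)\eta'(-a)$. These formulas identify $\mathbb F_2\oplus\operatorname{Sym}^2X$ with the space of polynomial functions of degree at most $2$. It remains to extend every $f_c$ to such a function.

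(1) The sum of $f_c$ over a flat not containing $1$ is zero.

Such a flat lies in $\{\omega=-1\}$ for some $\omega\in X$. Take the attached triple $(K,T,j)$. In the cover defined by $c$, write $\tilde j\tilde z\tilde j^{-1}=\beta(z)\tilde z^{-1}$ for $z\in T$, with $\beta(z)=\pm1$. Then $(\tilde z\tilde j)^2=\beta(z)\tilde j^2$. Since conjugation is an automorphism,

$$\beta(zz')\beta(z)\beta(z')=\tilde z\tilde z'\tilde z^{-1}\tilde z'^{-1}.$$

The right side is bimultiplicative. So the third differences of $z\mapsto f_c(a(zj))$ vanish, and (1) follows from 1.1(1).

For a subgroup $W\subset V$ of order $8$, let $s(W)$ be the sum of $f_c$ over $W-\{1\}$. If $W\cap W'$ has order $4$, the symmetric difference of $W$ and $W'$ is a flat not containing $1$. Hence $s(W)=s(W')$. Any two subgroups of order $8$ are joined by a chain of such pairs, so $s$ is constant. Setting $f_c(1)=s$ gives the required extension. ∎

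## 3. Root numbers and the character at involutions

### 3.1 The functional equation

Fix a character $\psi$ of $F$ which is trivial on $\mathfrak p$ but not on the ring of integers. The annihilator of $\mathfrak P^i$ for $\psi(\operatorname{tr}(xy))$ is $\mathfrak P^{1-i}$. For $\Phi\in C_c^\infty(D)$, put

$$\hat\Phi(y)=\int_D\Phi(x)\psi(\operatorname{tr}(xy))\,dx,$$

with the self-dual measure. Let $\pi$ be an irreducible representation of $G$. It is self-dual by Lemma 1.2.1(1). The Godement–Jacquet functional equation at $s=1/2$ reads

$$\int_D\hat\Phi(x)\,\pi(x)^{-1}\|x\|^{-1}dx=-\epsilon(\pi)\int_D\Phi(x)\,\pi(x)\,\|x\|^{-1}dx.\tag{1}$$

Both integrals converge absolutely. We refer to [GJ] and [BH, Chapter 13]. The minus sign is the usual discrepancy between the local constant of a representation of $D^\times$ and that of its Jacquet–Langlands transfer. We use nothing about the sign $\epsilon(\pi)$ other than (1), which may serve as its definition.

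### 3.2 The root number as an eigenvalue

**Lemma 3.2.1.** *Let $(K,T,j)$ be as in 1.1. The space $\pi^T$ has dimension at most $1$, and $\pi(j)$ acts on it by $-\epsilon(\pi)$.*

*Proof:* For the first assertion it suffices, by Gelfand's criterion, to check that $g^{-1}\in TgT$ for all $g\in G$. Write $g=u+u'j$ with $u,u'\in K$, so that $g^{-1}=\bar u-u'j$ in $G$. The case $u=0$ is clear. Otherwise Hilbert's theorem 90 gives $z\in K^\times$ with $z/\bar z=-\bar u/u$. Then $-\bar z^{-1}gz=\bar u-u'j$.

For the second, let $p_T$ be the projector onto $\pi^T$. Put $f(x)=\pi(x)\|x\|^{-1}$ and $f'(x)=\pi(x)^{-1}\|x\|^{-1}$. Both functions are multiplied by $|\lambda|^{-2}$ when $x$ is multiplied by $\lambda\in F^\times$.

The decomposition $D=K\oplus Kj$ is orthogonal for $\operatorname{tr}(xy)$. Choose lattices $\Lambda\subset K$ and $\Lambda'\subset Kj$, with dual lattices $\Lambda^*$ and $\Lambda'^*$. For $r\geq0$, put

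$$A_r=\int_\Lambda\int_{\Lambda'}f(u+\varpi^ru')\,du'du,\qquad A'_r=\int_{\Lambda^*}\int_{\Lambda'^*}f'(\varpi^ru+u')\,du'du.$$

Let $\Phi$ be the characteristic function of $\Lambda\oplus\varpi^r\Lambda'$. Then $\hat\Phi$ is $cq^{-2r}$ times the characteristic function of $\Lambda^*\oplus\varpi^{-r}\Lambda'^*$, where $c>0$ does not depend on $r$. By homogeneity, 3.1(1) becomes

$$cA'_r=-\epsilon(\pi)A_r.\tag{1}$$

The part of $A_{r+1}$ where $u\in\varpi\Lambda$ equals $A_r$. Since $f$ is locally constant on $D^\times$, for large $r$ we get

$$A_{r+1}-A_r=\operatorname{vol}(\Lambda')\int_{\Lambda-\varpi\Lambda}\pi(u)\|u\|^{-1}du.$$

Now $\|u\|^{-1}du$ is a Haar measure on $K^\times$, and $\Lambda-\varpi\Lambda$ is a fundamental domain for $\varpi^{\mathbb Z}$. So this difference is a positive multiple of $p_T$. In the same way, $A'_{r+1}-A'_r$ is a positive multiple of

$$\int_T\pi(zj)^{-1}dz=\pi(j)p_T.$$

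By (1), $\pi(j)$ acts on $\pi^T$ by $-c'\epsilon(\pi)$ for some $c'>0$. If $\pi^T\neq0$, then $c'=1$ because $\pi(j)^2=1$. ∎

### 3.3 Existence of toric invariants

**Lemma 3.3.1.** *There is $\omega\in X-\{1\}$ whose attached torus satisfies $\pi^T\neq0$.*

*Proof:* Consider the class function on $G$ given by

$$d(g)=\min_{\lambda\in F}\|g-\lambda\|/\|g\|.$$

For $n\geq1$, the set $\{d\leq q^{-n}\}$ is the image $G_n$ of $U^n$ in $G$. Hence

$$d^{-1}=1+\sum_{n\geq1}(q^n-q^{n-1})\mathbf 1_{G_n}.$$

This function is integrable, since $[G_n:G_{n+2}]=q^3$. As $\pi$ is trivial on $G_n$ for large $n$,

$$\int_G\Theta_\pi(g)d(g)^{-1}dg=\dim\pi^G+\sum_{n\geq1}(q^n-q^{n-1})\operatorname{vol}(G_n)\dim\pi^{G_n}>0.$$

Weyl's integration formula expresses the same integral as a sum over $\omega\neq1$ of constant multiples of

$$\int_T\Theta_\pi(z)\,d(z)^{-1}\,\frac{\|z-\bar z\|}{\|z\|}\,dz.$$

(In characteristic $2$, the inseparable elements lie in $I$, which has measure zero.) The functions $\|z-\bar z\|$ and $\min_\lambda\|z-\lambda\|$ on $K$ both descend to the line $K/F$, where they are homogeneous of the same degree. They are therefore proportional. So the term indexed by $\omega$ is a multiple of $\dim\pi^T$, and one of these terms is non-zero. ∎

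The invariant bilinear form on $\pi$ is non-degenerate on the line $\pi^T$ given by the lemma, so it is symmetric. This confirms, in every characteristic, that $\pi$ is orthogonal.

### 3.4 The character formula

Put $s(\eta)=\eta(-1)\epsilon(\pi\otimes\eta)$. Then $S_\pi=\{\eta;\ s(\eta)=-1\}$, and $n_\eta=\eta(-1)$ for $\eta\in S_\pi$.

**Proposition 3.4.1.** *The set $S_\pi$ is finite, non-empty and different from $X$. For every $x\in I$,*

$$\Theta_\pi(x)=\sum_{\eta\in S_\pi}\eta(a(x))=\sum_{\eta\in X}n_\eta\,\eta(Nx).$$

*In particular, $\dim\pi=|S_\pi|$ when $\operatorname{char}F=2$.*

*Proof:* By Lemma 1.2.1(2), there is an integer-valued function $\theta$ on $V$ such that $\Theta_\pi(x)=\theta(a(x))$ for $x\in I$. If $\operatorname{char}F\neq2$, we set $\theta(1)=0$. If $\operatorname{char}F=2$, then $\theta$ is the character of the restriction of $\pi$ to $E^\times/F^\times$. In both cases there is a finite Fourier expansion

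$$\theta=\sum_\eta m_\eta\,\eta,\qquad m_\eta=\int_V\theta(a)\eta(a)\,da.$$

Let $\eta,\omega\in X$ with $\omega\neq1$, and let $(K,T,j)$ be attached to $\omega$. We compute the trace of $j$ on $(\pi\otimes\eta)^T$ in two ways. By 1.1(1) and the equality $N(zj)=-(zj)^2$, it is

$$\int_T\Theta_\pi(zj)\,\eta(N(zj))\,dz=\eta(-1)\int_V(1-\omega(a))\,\theta(a)\eta(a)\,da=\eta(-1)(m_\eta-m_{\eta\omega}).$$

By Lemma 3.2.1, it is also $-\epsilon(\pi\otimes\eta)\dim(\pi\otimes\eta)^T$. Therefore

$$m_\eta-m_{\eta\omega}=-s(\eta)\dim(\pi\otimes\eta)^T,\tag{1}$$

and the dimension on the right is $0$ or $1$.

Thus any two distinct values of $m$ differ by $1$. By Lemma 3.3.1 and (1) for $\eta=1$, the function $m$ is not constant. It takes exactly two values, say $\mu$ and $\mu+1$.

Given $\eta$, choose $\omega$ with $m_{\eta\omega}\neq m_\eta$. Then (1) shows that $m_\eta=\mu+1$ if and only if $s(\eta)=-1$. Hence

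$$m=\mu+\mathbf 1_{S_\pi},$$

and $S_\pi$ is neither empty nor equal to $X$.

If $\operatorname{char}F\neq2$, the constant $\mu$ contributes nothing to $\theta(a)$ for $a\neq1$. If $\operatorname{char}F=2$, the function $m$ is non-negative and finitely supported on the infinite set $X$. Then $\mu=0$ and $S_\pi$ is finite. This proves the first equality. The second follows from $a(x)=-Nx$. For the last assertion take $x=1$. ∎

## 4. Calculation of the Stiefel–Whitney classes

### 4.1 Statement

Let $\pi$ be an irreducible representation of $G$, and keep the notation of the introduction. Consider the virtual orthogonal representation

$$\tau=\pi-\sum_{\eta\in X}n_\eta\,(\eta\circ N),$$

which has dimension $4k$.

**Theorem 4.1.1.**

1. *The number $k$ is an integer, and it is zero if $\operatorname{char}F=2$.*
2. *We have $w_1(\tau)=0$ and $w_2(\tau)=k\sigma$.*
3. *The representation $\pi\oplus\det\pi$ lifts to the spin group if and only if $\dim\pi-\sum_{\eta\in S_\pi}\eta(a)$ is congruent to $0$ or $6$ modulo $8$ for all $a\in V-\{1\}$.*

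By the Whitney formula, assertion 2 is the formula of Theorem 1. Written out, it says

$$w_1(\pi)=\sum_{\eta\in S_\pi}[\eta],\qquad w_2(\pi)=k\sigma+\sum_{\substack{\{\eta,\eta'\}\subset S_\pi\\ \eta\neq\eta'}}[\eta][\eta']+\sum_{\substack{\eta\in S_\pi\\ \eta(-1)=-1}}[\eta]^2.$$

### 4.2 Proof of Theorem 4.1.1

By Proposition 3.4.1, the character of $\tau$ vanishes on $I$. In characteristic $2$ we have $1\in I$, so $k=0$. Otherwise, choose anticommuting elements $i,j\in D^\times$. Then $\{1,i,j,ij\}$ is a Klein four-group in $G$. The multiplicity of the trivial character in the restriction of $\tau$ to it is $k$, so $k$ is an integer. This proves assertion 1.

Let $C\subset G$ have order $2$. Then $\tau|_C$ is $2k$ times the regular representation, and

$$w(\tau)|_C=(1+t)^{2k}=1+kt^2+\cdots.$$

So $w_1(\tau)$ vanishes on every such $C$. It is zero because $I$ generates $G$. By 1.3(1), or because $k=0$ in characteristic $2$, the class $w_2(\tau)-k\sigma$ also vanishes on every such $C$. It is zero by Theorem 2.1.1. This proves assertion 2.

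For $x\in I-\{1\}$, the eigenvalue $-1$ of $\pi(x)$ has multiplicity

$$\nu(x)=\frac12\Big(\dim\pi-\sum_{\eta\in S_\pi}\eta(a(x))\Big).\tag{1}$$

Its multiplicity in $\pi\oplus\det\pi$ is whichever of $\nu(x)$ and $\nu(x)+1$ is even. The class $w_2(\pi\oplus\det\pi)$ vanishes on $\langle x\rangle$ exactly when that even number is divisible by $4$, that is, when $\nu(x)\equiv0$ or $3\pmod4$. Theorem 2.1.1 now gives assertion 3. ∎

## 5. Two applications

### 5.1 Representations of large dimension

The *level* of an irreducible representation of $D^\times$ is the least $n\geq0$ such that it is trivial on $U^{n+1}$. The next lemma is the usual stability of root numbers under twisting (compare [DH]). We include the proof to keep track of the range.

**Lemma 5.1.1.** *Let $\pi$ be an irreducible representation of $G$ of level $n\geq1$, and put $l=\lceil n/2\rceil$. There is $b\in F^\times$ such that $\epsilon(\pi\otimes\eta)=\eta(b)\epsilon(\pi)$ for every $\eta\in X$ trivial on $N(U^l)$.*

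*Proof:* Put $h=n+1-l$, so that $l\leq h\leq n$ and $2h\geq n+1$. Then $U^h/U^{n+1}\simeq\mathfrak P^h/\mathfrak P^{n+1}$. There are therefore a vector $v\neq0$ and $\beta\in\mathfrak P^{-n}$ such that

$$\pi(1+y)v=\psi(\operatorname{tr}(\beta y))\,v\qquad(y\in\mathfrak P^h).$$

The normal subgroup $U^n$ fixes no non-zero vector, so $\beta\notin\mathfrak P^{1-n}$.

Let $\Phi$ be supported on $U^h$, with $\Phi(1+y)=\psi(-\operatorname{tr}(\beta y))$. Then $\hat\Phi$ is supported on $\beta+\mathfrak P^{1-h}=\beta U^l$. Apply 3.1(1) for $\pi\otimes\eta$ to the vector $v$. The right side is $-\epsilon(\pi\otimes\eta)\operatorname{vol}(\mathfrak P^h)v$. The left side is $\eta(N\beta)$ times its value for $\eta=1$. So we may take $b=N\beta$. ∎

We also need the dimension formula ([C], §6). Suppose $\dim\pi>1$, and let $n$ be the least level of a twist of $\pi$ by a character of $D^\times$. Then $\dim\pi=2q^{n/2}$ if $n$ is even, and $\dim\pi=(q+1)q^{(n-1)/2}$ if $n$ is odd.

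**Proposition 5.1.1.** *Suppose that $q$ is even and $\dim\pi>2q^{10}$. Then $w_1(\pi)=0$. Moreover, $w_2(\pi)=0$ if and only if $F\neq\mathbb Q_2$.*

*Proof:* By the dimension formula, $8$ divides $\dim\pi$ and every twist of $\pi$ has level at least $21$. Let $X_0\subset X$ be the subgroup of characters trivial on $1+\mathfrak p^6$. Since $N(U^{11})\subset1+\mathfrak p^6$, Lemma 5.1.1 applied to the twists of $\pi$ gives:

(1) For each $\eta_0\in X$, the function $\eta\mapsto s(\eta_0\eta)s(\eta_0)$ is a character of $X_0$.

Let $e\leq\infty$ be the valuation of $2$ in $F$. If $e\geq3$, the $2$-torsion of $(1+\mathfrak p)/(1+\mathfrak p^6)$ is $(1+\mathfrak p^3)/(1+\mathfrak p^6)$, so $|X_0|=2q^3$. If $e\leq2$, the elements of $1+\mathfrak p^6$ are squares, so $X_0=X$ has order $2^{[F:\mathbb Q_2]+2}$. Thus $|X_0|\geq16$ unless $F=\mathbb Q_2$.

Suppose $F\neq\mathbb Q_2$. By (1), $S_\pi$ is a disjoint union of cosets of subgroups of order at least $8$. The sum of $\eta(a)$ over such a coset is divisible by $8$. By 4.2(1), $\nu(x)$ is divisible by $4$ for every involution $x$. Hence $w_1(\pi)=0$, and $w_2(\pi)=0$ by Theorem 2.1.1.

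Suppose $F=\mathbb Q_2$, so that $X_0=X$ has order $8$. By (1), $s(\eta)=s(1)\eta(c)$ for some $c\in V$. The function $s$ is not constant by Proposition 3.4.1, so $c\neq1$. For $a\neq1$, the sum $\sum_{\eta\in S_\pi}\eta(a)$ is then $\pm4$ if $a=c$, and $0$ otherwise. All the numbers $\nu(x)$ are even, so $w_1(\pi)=0$. But $\nu(x)\equiv2\pmod4$ when $a(x)=c$, so $w_2(\pi)\neq0$. ∎

### 5.2 Root numbers of Galois representations

Let $L$ be a local field of characteristic zero, archimedean or not, with absolute Galois group $\Gamma$. Write $W(r)$ for the root number of a virtual Artin representation $r$ of $\Gamma$, relative to a fixed additive character of $L$. Deligne's theorem [D] states that, if $r$ is orthogonal of dimension $0$ and determinant $1$, then $W(r)$ is $1$ or $-1$ according as $w_2(r)$ is zero or not.

Let $\rho:\Gamma\to D^\times$ be a continuous homomorphism, and put $\delta=N\circ\rho$. We write $\delta(-1)=\pm1$ for the value of $\delta$ at the image of $-1$ under the reciprocity map.

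**Proposition 5.2.1.** *For every irreducible representation $\pi$ of $G$,*

$$W(\pi\circ\rho)=\delta(-1)^{k}\prod_{\eta\in X}W(\eta\circ\delta)^{n_\eta}.$$

*In particular, $W(\pi\circ\rho)$ depends on $\rho$ only through $N\circ\rho$.*

*Proof:* Put $r=\tau\circ\rho-4k\cdot\mathbf 1$. By Theorem 4.1.1, $r$ has dimension $0$, determinant $1$, and $w_2(r)=k\rho^*\sigma$. We have $W(\mathbf 1)=1$, and $k=0$ if $\operatorname{char}F=2$. So it suffices to show, for $\operatorname{char}F\neq2$, that $\rho^*\sigma=0$ if and only if $\delta(-1)=1$.

By 1.3, $\rho^*\sigma$ is the pull-back under $\delta$ of the extension $1\to\{\pm1\}\to R\to F^\times\to1$. It is thus inflated from an abelian double cover of $\Gamma^{ab}$, and it vanishes if and only if that cover splits. An abelian double cover splits exactly when the elements of order $2$ lift to elements of order $2$. The $2$-torsion of $\Gamma^{ab}$ is generated by the image of $-1$, and a lift of this element has square $\delta(-1)$. ∎

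For example, let $A$ be an abelian surface over a number field, with multiplication over that field by an indefinite rational quaternion division algebra. Let $\ell$ be a prime at which the algebra ramifies, and take $F=\mathbb Q_\ell$. The $\ell$-adic Tate module gives a Galois representation $\rho$ with values in $D^\times$, whose reduced norm is the cyclotomic character ([O]). Proposition 5.2.1 computes the root number of each Artin representation $\pi\circ\rho$ at every place, including those above $\ell$ and those of bad reduction. The result does not depend on $A$. The prime $\ell=2$ is allowed.
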